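\documentclass[twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\sgn}{sign}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Dev}{\mathrm{Dev}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Rounding Quantum Relaxations Beyond the Goemans--Williamson Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum relaxations of the maximum cut problem store several binary variables in each qubit, and recover a cut from a state whose energy is at least the optimal cut value. The approximation ratios proved from such a state are $0.555$ at threefold compression and $0.722$ at compression $1.5$. Both lie below the ratio $\alpha=0.8785\ldots$ that the Goemans--Williamson algorithm reaches without any state. We show that one copy of such a state suffices to exceed $\alpha$ by a constant on every weighted graph, at threefold compression and also at arbitrarily large constant compression. The method assigns vertices to qubits at random, guided by a semidefinite program, and filters the outcome of magic state rounding. On graphs of sufficiently large average degree, three variables per qubit give a ratio of $0.8803$. If the optimum cuts a fraction $1-\eta$ of the edges, they give a fraction $1-O(\eta)$ as the degree grows, where efficient algorithms are limited to $1-\Theta(\sqrt\eta)$. With $k$ variables per block of qubits, the margin over $\alpha$ at large degree is of order $1/k$, and under standard hardness assumptions no efficient rounding of our relaxation improves this order.
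\end{abstract}

\maketitle

Fuller \emph{et al.}~\cite{fuller} used quantum random access codes (QRACs)~\cite{antv,hayashi} to relax the maximum cut (MaxCut) problem to a local Hamiltonian with up to three variables per qubit. Given a state whose energy is at least the optimal cut, their magic state rounding has expected approximation ratio $5/9$, or $5/8$ with two variables per qubit. Teramoto \emph{et al.}~\cite{teramoto} obtained $13/18$ with three variables on two qubits. Hadfield~\cite{hadfield} recently proved that states of this energy cannot be prepared efficiently for all graphs unless $\mathrm{NP}\subseteq\mathrm{BQP}$. The hypothesis is therefore strong, yet the ratios derived from it are lower than the ratio $\alpha=0.878567\ldots$ of Goemans and Williamson~\cite{gw}, which needs no hypothesis. Exceeding $\alpha$ by a constant is NP-hard under the Unique Games Conjecture~\cite{kkmo,moo}, and a recent preprint proves this hardness unconditionally~\cite{openai}. It is natural to ask whether a relaxed state can improve the worst-case ratio at all.

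Here we show that it can, under the same energy hypothesis and from a single copy of the state. We exploit two choices that the earlier bounds did not use: which vertices share a qubit, and how the measured bits are processed. Our rounding reads the graph and also calls classical algorithms. The contribution of the state is the margin above $\alpha$.

Let $G=(V,E)$ have no isolated vertices, and positive edge weights $w_{uv}$ that sum to one. For $f\in\R^V$ set
\begin{equation}
Q(f)=-\sum_{uv\in E}w_{uv}f_uf_v,\quad \cut(f)=\frac{1+Q(f)}2 .
\end{equation}
MaxCut asks for the maximum $\OPT\ge1/2$ of $\cut(m)$ over $m\in\{-1,1\}^V$. For $f\in[-1,1]^V$, independent signs with means $f_u$ give a cut of expected value $\cut(f)$. Define
\begin{equation}
\pi_u=\frac12\sum_vw_{uv},\quad p_{uv}=\frac{w_{uv}}{2\pi_u},\quad
\tau=\sum_{u,v}\pi_up_{uv}^2 .
\end{equation}
Thus $p$ is the transition matrix of the random walk on $G$ and $\pi$ is its stationary distribution. For an unweighted graph, $1/\tau$ is the average degree.

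Our relaxations are indexed by an integer $q\ge1$, and they store $k=2^{q+1}-1$ variables on $q$ qubits. The case $q=1$, $k=3$ uses the code of Ref.~\cite{fuller}.

\begin{proposition}\label{prop:relax}
Fix integers $q,L\ge1$. Given $G$ and a partition of $V$ into $C$ classes, the randomized polynomial-time construction below gives a $2q$-local Hamiltonian $H$ on at most $q|V|/k+(L+2k)C$ qubits, and an embedding $F$, such that
\begin{equation}\label{eq:relax}
\tr(H\,F(m))\ge\cut(m)\quad\text{for all }m\in\{-1,1\}^V .
\end{equation}
Equality holds if the classes form a proper coloring.
\end{proposition}

The construction begins with the code. On $q$ qubits, let $B_1,\dots,B_k$ be the observables
\begin{equation*}
2|0\rangle\langle0|-I,\quad |0\rangle\langle j|+|j\rangle\langle0|,\quad -i|0\rangle\langle j|+i|j\rangle\langle0|,
\end{equation*}
for $1\le j<2^q$. For $q=1$ they are the Pauli operators. We write $|a|$ for the Euclidean norm. The operator $B(a)=\sum_ia_iB_i$ has the form $a_1(2|0\rangle\langle0|-I)+|0\rangle\langle\phi|+|\phi\rangle\langle0|$, where $\phi$ is orthogonal to $|0\rangle$ and $a_1^2+|\phi|^2=|a|^2$. Its eigenvalues are $\pm|a|$ and possibly $-a_1$. Hence the vector $(\tr\rho B_i)_i$ lies in the unit ball for every state $\rho$. Moreover, each unit vector $a$ is attained, by a top eigenvector of $B(a)$. This is the familiar arrow-matrix description of a ball.

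Next we solve a semidefinite program, a variant of the eigenvalue bound of Ref.~\cite{delorme}. With $t_0=4/29$, we minimize $s=\sum_u\pi_ut_u$ over $t\in\R^V$ subject to
\begin{equation}\label{eq:sdp}
t_u\ge t_0,\qquad Q(f)\le\sum_u\pi_ut_uf_u^2\quad\text{for all }f .
\end{equation}
Put $D_u=\pi_ut_u$ and $U=(1+s)/2$. Since $t\equiv1$ is feasible, $\OPT\le U\le1$.

We sort each class by decreasing $D_u$. Its first $L$ vertices (all of them, if there are fewer) become \emph{singles}, together with the fewest following vertices that leave a multiple of $2k$. The rest of the class is divided into consecutive \emph{groups} of $2k$ vertices. Each group is split into two \emph{blocks} of $k$ vertices, uniformly at random and independently of the other groups. A block receives $q$ qubits, and its $i$th vertex $u$ receives the observable $X_u=\sqrt k\,B_i$. A single $u$ receives one qubit and $X_u=Z$. Let $E_{\rm in}$ be the set of edges inside blocks, with total weight $w_{\rm in}$. Then
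\begin{equation}\label{eq:H}
H=\sum_{uv\in E\setminus E_{\rm in}}\frac{w_{uv}}2\,(I-X_uX_v)+w_{\rm in}I .
\end{equation}
Let $F(m)$ be the product state in which every $X_u$ has expectation $m_u$. It exists because $m$ restricted to a block has norm $\sqrt k$. This gives Eq.~\eqref{eq:relax} and proves the proposition.

For $k=3$ and a proper coloring, $E_{\rm in}$ is empty and an edge between blocks carries the term $\frac12(I-3P_uP_v)$, with Pauli operators $P_u,P_v$. This is the Hamiltonian of Ref.~\cite{fuller}, with the mixture of one-variable and three-variable qubits that is allowed there. Taking $C=1$ instead gives $|V|/3+O(1)$ qubits for every graph, including dense ones. All our results hold for any partition.

We round a state as follows. For each block, draw $\sigma\in\{-1,1\}^k$ uniformly, perform the two-outcome measurement $\frac12(I\pm B(\sigma)/\sqrt k)$, and record $\pm k\sigma$ on the vertices of the block. For $k=3$ this is magic state rounding, with its output multiplied by three. For each single, record the outcome of measuring $Z$. Call the recorded vector $z\in\R^V$. With $A_{uv}=-p_{uv}/t_u$ and $\theta=3\tau^{1/4}$, compute
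\begin{equation}\label{eq:filter}
y=\Phi z,\qquad \Phi=A^2(A^2+\theta^2I)^{-1}.
\end{equation}
Let $f_u$ be the point of $[-1,1]$ closest to $\frac{42}{37}y_u$, and output independent signs with means $f_u$. We call this \emph{filtered rounding}.

The state $\rho$ may be entangled, and may depend in any way on the random blocks. Expectations include the choice of blocks.

\begin{theorem}\label{thm:energy}
Let $\En=\E\tr(H\rho)$, $c=25k-14$ and $\varepsilon=4k^2\tau^{1/4}+2k^2/L$. Filtered rounding of one copy of $\rho$ gives
\begin{equation}\label{eq:energy}
\E\cut(m)\ge U-c\,(U-\En+\varepsilon).
\end{equation}
\end{theorem}

This bound is strong when the energy is close to $U$. In the opposite case a classical cut of value $\alpha U$ is available, and the two bounds combine into our main result.

\begin{theorem}\label{thm:main}
Let $L=2\cdot10^5k^3$. There is a polynomial-time rounding that, given one copy of a state with $\tr(H\rho)\ge\OPT$, achieves
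\begin{equation}
\E\cut(m)\ge(\alpha+\delta_k)\,\OPT
\end{equation}
on every weighted graph. Here $\delta_k=\Omega(k^{-25})$ is positive and depends only on $k$. If $\tau\le L^{-4}$, the ratio is at least $\alpha+1/(240k)$, and for $k=3$ it is at least $0.8803$.
\end{theorem}

The proofs are in the Supplementary Information. They rest on three observations. First, $z$ is the sum of a vector $x$, which has norm at most $\sqrt k$ on each block, and a martingale noise that the filter removes when degrees are large. Conditioning on measurements in this way follows the spirit of the product-state approximations of Brand\~ao and Harrow~\cite{bh}. Second, an energy close to $U$ forces $y$ to have norm close to $\sqrt k$ on most blocks. Third, the filter leaves too few possibilities for $y$ to adapt to the random blocks. A vector whose norm is $\sqrt k$ on random halves of each group must have entries close to $\pm1$, so it is nearly a cut.

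Graphs with $\tau>L^{-4}$ are handled classically, by local improvement of a hyperplane cut~\cite{fkl,hk,buhai}. We borrow this division by degree, and the idea of averaging noise over neighbors, from work on MaxCut with predictions~\cite{cohen}; see also Ref.~\cite{gmm}. That work assumes predictions correlated with an optimal cut. Here only an energy is promised, and no correlation with an optimal cut is given. Spectral processing of quantum measurements also appears in Ref.~\cite{dupont}, and clipped linear rounding in Ref.~\cite{fl}.

Theorem~\ref{thm:energy} has two further consequences. If $\En\ge\OPT\ge1-\eta$, then $U\le1$ gives
\begin{equation}
\E\cut(m)\ge1-c\,(\eta+\varepsilon),
\end{equation}
with $c=61$ for three variables per qubit. Without the state, the Unique Games Conjecture limits efficient algorithms to $1-\Theta(\sqrt\eta)$~\cite{kkmo,moo}. Also, Eq.~\eqref{eq:combined} applied to a top eigenstate shows for $k=3$ that
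\begin{equation}
\E\lambda_{\max}(H)\le\OPT/0.8803+\varepsilon .
\end{equation}
At large degree and large $L$, the quantum relaxation thus has a smaller worst-case gap than the Goemans--Williamson program, whose gap is $1/\alpha$~\cite{fs}. Both classical limits persist at large degree. Indeed, replacing each vertex by $d$ twins divides $\tau$ by $d$, and changes neither the optimum nor the semidefinite value.

The order $1/k$ in Theorem~\ref{thm:main} cannot be improved for this relaxation.

\begin{proposition}\label{prop:limit}
Take $C=1$ and fix $k$, $L$ and $\tau_0>0$. Suppose that a polynomial-time quantum algorithm, given copies of any state with $\tr(H\rho)\ge\OPT$, has expected ratio at least $\alpha+8/k$ on all graphs with $\tau\le\tau_0$. Then a polynomial-time quantum algorithm that is given no state has expected ratio at least $\alpha+1/(5k)$ on all graphs.
\end{proposition}

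By the hardness results quoted above, the conclusion would place NP in BQP.

We have shown that the energy hypothesis of Ref.~\cite{fuller} carries information beyond the reach of semidefinite rounding, at every constant compression. The result concerns rounding and does not supply the state, in agreement with Ref.~\cite{hadfield}. It is also asymptotic. Our unoptimized degree threshold for $k=3$ is about $10^{27}$, and $\delta_3$ is correspondingly small. It remains open to find the best ratio for three variables per qubit, and the true decay of $\delta_k$ when small degrees are allowed.

\begin{thebibliography}{99}
\bibitem{fuller} B. Fuller \emph{et al.}, Approximate solutions of combinatorial problems via quantum relaxations, IEEE Trans. Quantum Eng. \textbf{5}, 1 (2024); arXiv:2111.03167.
\bibitem{antv} A. Ambainis, A. Nayak, A. Ta-Shma, and U. Vazirani, Dense quantum coding and quantum finite automata, J. ACM \textbf{49}, 496 (2002).
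\bibitem{hayashi} M. Hayashi, K. Iwama, H. Nishimura, R. Raymond, and S. Yamashita, (4,1)-quantum random access coding does not exist, arXiv:quant-ph/0604061.
\bibitem{teramoto} K. Teramoto, R. Raymond, E. Wakakuwa, and H. Imai, Quantum-relaxation based optimization algorithms: theoretical extensions, arXiv:2302.09481.
\bibitem{hadfield} S. Hadfield, Complexity barriers to state preparation in quantum approximate optimization, arXiv:2609.31520.
\bibitem{gw} M. X. Goemans and D. P. Williamson, J. ACM \textbf{42}, 1115 (1995).
\bibitem{kkmo} S. Khot, G. Kindler, E. Mossel, and R. O'Donnell, SIAM J. Comput. \textbf{37}, 319 (2007).
\bibitem{moo} E. Mossel, R. O'Donnell, and K. Oleszkiewicz, Ann. Math. \textbf{171}, 295 (2010).
\bibitem{openai} OpenAI, A direct proof of optimal Max-Cut hardness, preprint (2026), github.com/openai/math.
\bibitem{delorme} C. Delorme and S. Poljak, Laplacian eigenvalues and the maximum cut problem, Math. Program. \textbf{62}, 557 (1993).
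\bibitem{bh} F. G. S. L. Brand\~ao and A. W. Harrow, Product-state approximations to quantum states, Commun. Math. Phys. \textbf{342}, 47 (2016).
\bibitem{fkl} U. Feige, M. Karpinski, and M. Langberg, J. Algorithms \textbf{43}, 201 (2002).
\bibitem{hk} J.-T. Hsieh and P. K. Kothari, Approximating Max-Cut on bounded degree graphs: tighter analysis of the FKL algorithm, ICALP (2023).
\bibitem{buhai} R.-D. Buhai \emph{et al.}, Optimal algorithms and hardness for Max-Cut in bounded degree graphs, arXiv:2610.27216.
\bibitem{cohen} V. Cohen-Addad, T. d'Orsi, A. Gupta, E. Lee, and D. Panigrahi, Max-Cut with $\epsilon$-accurate predictions, arXiv:2402.18263.
\bibitem{gmm} S. Ghoshal, K. Makarychev, and Y. Makarychev, Constraint satisfaction problems with advice, SODA (2025).
\bibitem{dupont} M. Dupont and B. Sundar, Extending relax-and-round combinatorial optimization solvers with quantum correlations, arXiv:2307.05821.
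\bibitem{fl} U. Feige and M. Langberg, The RPR$^2$ rounding technique for semidefinite programs, J. Algorithms \textbf{60}, 1 (2006).
\bibitem{fs} U. Feige and G. Schechtman, Random Struct. Algorithms \textbf{20}, 403 (2002).
\bibitem{maurer} A. Maurer, A vector-contraction inequality for Rademacher complexities, arXiv:1605.00251.
\bibitem{zwick} U. Zwick, Outward rotations: a tool for rounding solutions of semidefinite programming relaxations, STOC (1999).
\end{thebibliography}

\onecolumngrid
\newpage
\section*{Supplementary Information}

\section{Algorithms}

The procedure of Theorem~\ref{thm:main} is the following.
\begin{enumerate}
\item Solve the program~\eqref{eq:sdp}, form the singles and the groups, split the groups at random, and build $H$.
\item Receive one copy of $\rho$ and apply filtered rounding.
\item Compute the classical cuts of Lemmas~\ref{lem:classical} and~\ref{lem:narrow}.
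\item Return the best cut found.
\end{enumerate}
The program~\eqref{eq:sdp} separates over connected components. We solve it on each component with a fixed deterministic solver, and we break ties in the sorting by vertex label. Only Proposition~\ref{prop:limit} uses these conventions. Theorem~\ref{thm:energy} needs only a feasible $t$ with $s\le1$. Semidefinite programs, and $\theta$, can be computed to any inverse-polynomial accuracy. Our constants leave room for these errors, and we omit them.

\section{A relaxation bound}

In this section we prove Theorem~\ref{thm:energy}. On $\R^V$ we use the inner product $\ip f{f'}=\sum_uD_uf_uf'_u$ and its norm $\|\cdot\|$. The matrix $A$ is self-adjoint for this inner product, and $Q(f)=\ip f{Af}$. Eq.~\eqref{eq:sdp} gives $Q(f)\le\|f\|^2$, while $Q(f)\ge-\sum_u\pi_uf_u^2\ge-\|f\|^2/t_0$. Therefore
\begin{equation}\label{eq:M}
0\preceq M:=I-A\preceq\tfrac{33}4I .
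\end{equation}
Every recorded vector has $\|z\|\le k$, because $\sum_uD_u=s\le1$. We write $\omega=\tau^{1/4}\le1$, so that $\theta=3\omega$.

\subsection{The measurement and the filter}

\begin{lemma}\label{lem:measure}
Fix the blocks and the state. The recorded vector can be written as $z=x+\xi$, where:
\begin{enumerate}
\item[(a)] $\sum_{u\in b}x_u^2\le k$ for every block $b$, and $|x_u|\le1$ for every single $u$;
\item[(b)] $\E(\sum_ua_u\xi_u)^2\le k^2|a|^2$ for every fixed $a\in\R^V$.
\end{enumerate}
Moreover, $\E Q(z)\ge2\tr(H\rho)-1-\sqrt{k\tau}$.
\end{lemma}

\begin{proof}
For the $i$th vertex $u$ of a block, the sum of the measurement operators weighted by the recorded value $z_u$ is
\begin{equation}\label{eq:unbiased}
\E_\sigma\sum_\pm(\pm k\sigma_i)\,\tfrac12\bigl(I\pm B(\sigma)/\sqrt k\bigr)=\sqrt k\,\E_\sigma\,\sigma_iB(\sigma)=X_u .
\end{equation}
For a single, the corresponding sum is $Z=X_u$. Measure the blocks and singles in a fixed order. Given the earlier outcomes, the next register is in some state $\rho'$. For its vertices put $x_u=\tr(\rho'X_u)$, which is the conditional mean of $z_u$. Part (a) holds because $(\tr\rho'B_i)_i$ lies in the unit ball.

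The restrictions of $\xi=z-x$ to successive registers are martingale differences, so they are uncorrelated. Within a block we have $z_uz_v=k^2\sigma_i\sigma_j$. The conditional second-moment matrix of $z$ on the block is therefore $k^2I$, and the conditional covariance is at most $k^2I$. A single has variance at most one. This proves (b).

By Eq.~\eqref{eq:unbiased}, $\E z_uz_v=\tr(\rho X_uX_v)$ for vertices in different registers. For distinct vertices in one block, $\E z_uz_v=0$. Hence $2\tr(H\rho)-1=\E Q(z)+w_{\rm in}$. Finally, the Cauchy--Schwarz inequality gives
\[
w_{\rm in}=\sum_u\pi_u\sum_{v:\,uv\in E_{\rm in}}p_{uv}\le\sum_u\pi_u\Bigl(k\sum_vp_{uv}^2\Bigr)^{1/2}\le\sqrt{k\tau}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:filter}
For every $z\in\R^V$ we have $\|\Phi z\|^2\le\ip z{\Phi z}$ and $Q(\Phi z)\ge Q(z)-3\omega\|z\|^2$. If a random vector $\xi$ satisfies $\E(\sum_ua_u\xi_u)^2\le\beta^2|a|^2$ for all $a$, then $\E\|\Phi\xi\|\le\beta\omega/2$.
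\end{lemma}

\begin{proof}
An eigenvalue $\mu$ of $A$ corresponds to the eigenvalue $\varphi=\mu^2/(\mu^2+\theta^2)$ of $\Phi$. The first two claims follow from $\varphi^2\le\varphi$ and
\[
\mu(1-\varphi^2)\le\frac{2|\mu|\theta^2}{\mu^2+\theta^2}\le\theta .
\]
Since $\varphi\le|\mu|/(2\theta)$, we also have $\|\Phi\xi\|\le\|A\xi\|/(6\omega)$. Now
\[
\E\|A\xi\|^2=\sum_u\frac{\pi_u}{t_u}\,\E\Bigl(\sum_vp_{uv}\xi_v\Bigr)^2\le\frac{\beta^2\tau}{t_0}\le9\beta^2\omega^4 ,
\]
which gives the last claim.
\end{proof}

\subsection{Random splitting}

Set $\kappa=42/5$ and define the loss of rounding a real number $a$ by
\begin{equation}
\ell(a)=\min_{-1\le f\le1}\bigl\{1-f^2+\kappa(f-a)^2\bigr\}.
\end{equation}
The minimizer is the point of $[-1,1]$ closest to $\kappa a/(\kappa-1)=\frac{42}{37}a$, which is the rule used in filtered rounding. We shall use
\begin{equation}\label{eq:ell}
\ell(a)\le\kappa(|a|-1)^2,\qquad \ell(a)\le K(a^2-1)^2,\qquad K=\frac{\kappa^2}{4(\kappa-1)}<2.384 .
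\end{equation}
The first bound comes from $f=\pm1$. It implies the second when $|a|\ge1-1/\kappa$, because then $\kappa/(|a|+1)^2\le\kappa^3/(2\kappa-1)^2\le K$. For smaller $|a|$, put $e=1-a^2$. Then $\ell(a)=(\kappa e-1)/(\kappa-1)\le Ke^2$, since $(\kappa e/2-1)^2\ge0$.

\begin{lemma}\label{lem:split}
Split fixed real numbers $y_1,\dots,y_{2k}$ uniformly at random into two halves, with root mean squares $R$ and $R'$. Then
\[
\sum_{u=1}^{2k}\ell(y_u)\le c\;\E\bigl[k(R-1)^2+k(R'-1)^2\bigr].
\]
\end{lemma}

\begin{proof}
Let $\avg$ denote the average over the $2k$ indices, and let $r=(\avg y_u^2)^{1/2}$. If $r=0$, the claim reads $2k\le2kc$. Otherwise put $a_u=y_u/r$ and $\nu=\avg(a_u^2-1)^2$.

We first bound the right side from below. We have $R^2+R'^2=2r^2$, and so $R+R'\le2r$. It follows that
\[
2r-R-R'=\frac{(R-R')^2}{2r+R+R'}\ge\frac{(R^2-R'^2)^2}{16r^3}.
\]
The variance formula for sampling without replacement gives $\E(R^2-R'^2)^2=4\operatorname{Var}(R^2)=4r^4\nu/(2k-1)$. Hence
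\begin{equation}\label{eq:lower}
\tfrac12\E\bigl[(R-1)^2+(R'-1)^2\bigr]=(r-1)^2+\E(2r-R-R')\ge(r-1)^2+\frac{r\nu}{4(2k-1)} .
\end{equation}

For the left side, let $f_u$ be the minimizer for $\ell(a_u)$. Put $J=\avg\ell(a_u)$ and $h=\avg(1-f_u^2)$. Then $J\le K\nu$ and $h^2\le h\le J$. Since $\avg a_u^2=1$, expanding the squares gives
\[
\avg(f_u-ra_u)^2=r\avg(f_u-a_u)^2+(r-1)^2+(r-1)h .
\]
Using $f_u$ as a trial value for $\ell(y_u)$, we obtain
\[
\avg\ell(y_u)\le rJ+\kappa(r-1)^2+(\kappa-1)(r-1)h .
\]
The last term is nonpositive for $r\le1$. For $r>1$ it is at most
\[
(61-\kappa)(r-1)^2+\frac{(\kappa-1)^2}{4(61-\kappa)}h^2\le(61-\kappa)(r-1)^2+0.261\,rJ .
\]
In both cases $\avg\ell(y_u)\le61(r-1)^2+3.01\,r\nu$. For $k\ge3$, the constant $c=25k-14$ is at least $61$ and at least $3.01\cdot4(2k-1)$. Comparison with Eq.~\eqref{eq:lower} completes the proof.
\end{proof}

Lemma~\ref{lem:split} concerns a vector chosen before the split, whereas our state is chosen after it. We therefore need a uniform estimate. For a group $\Gamma$ with blocks $b,b'$, let
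\[
D_\Gamma=\min_{u\in\Gamma}D_u,\qquad \psi_\Gamma(y)=2\sqrt k\,D_\Gamma\,\bigl(|y_b|+|y_{b'}|\bigr),
\]
where $y_b$ is the restriction of $y$ to $b$. Let $\bar\psi_\Gamma$ be the mean of the function $\psi_\Gamma$ over the split of $\Gamma$. The finite set $Y=\{\Phi z:z\in\{\pm1,\pm k\}^V\}$ contains every possible filtered vector, and it does not depend on the splits.

\begin{lemma}\label{lem:uniform}
The random variable $\Dev=\max_{y\in Y}\sum_\Gamma\bigl(\psi_\Gamma(y)-\bar\psi_\Gamma(y)\bigr)$ satisfies $\E\,\Dev\le4k^{3/2}\omega$.
\end{lemma}

\begin{proof}
Let $\sigma_\Gamma$ and $\sigma_u$ be independent uniform signs. The splits are independent, so symmetrization gives $\E\,\Dev\le2\,\E\max_y\sum_\Gamma\sigma_\Gamma\psi_\Gamma(y)$. Maurer's contraction inequality~\cite{maurer} states that if each $\psi_\Gamma$ is a $\lambda_\Gamma$-Lipschitz function of $y_\Gamma$ in Euclidean norm, then
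\[
\E\max_{y\in Y}\sum_\Gamma\sigma_\Gamma\psi_\Gamma(y)\le\sqrt2\;\E\max_{y\in Y}\sum_\Gamma\lambda_\Gamma\sum_{u\in\Gamma}\sigma_uy_u .
\]
For every split we may take $\lambda_\Gamma=2\sqrt{2k}\,D_\Gamma$. Put $\sigma'_u=\sigma_uD_\Gamma/D_u$ for $u\in\Gamma$, and $\sigma'_u=0$ for singles. Then
\[
\E\,\Dev\le8\sqrt k\;\E\max_z\ip{\sigma'}{\Phi z}\le8k^{3/2}\,\E\|\Phi\sigma'\| .
\]
The entries of $\sigma'$ are independent, centered and bounded by one, so Lemma~\ref{lem:filter} applies with $\beta=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:energy}}

Let $z=x+\xi$ be as in Lemma~\ref{lem:measure}, and let $y$ and $f$ be as in filtered rounding. By Eq.~\eqref{eq:M},
\[
\ip f{Mf}\le56\ip y{My}+\tfrac{56}{55}\ip{f-y}{M(f-y)}\le56\ip y{My}+\kappa\|f-y\|^2 .
\]
Since $s-Q(f)=\sum_uD_u(1-f_u^2)+\ip f{Mf}$, this yields
\begin{equation}\label{eq:loss}
s-Q(f)\le56\ip y{My}+\sum_uD_u\,\ell(y_u).
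\end{equation}
We compare $\ell(y_u)$ with $T_u=1-2x_uy_u+y_u^2$, in three steps.

\emph{Singles.} Here $T_u\ge(|y_u|-1)^2$, so Eq.~\eqref{eq:ell} gives $\ell(y_u)\le cT_u$.

\emph{Groups.} If $y$ has root mean square $R$ on a block $b$, then Lemma~\ref{lem:measure}(a) gives $\sum_{u\in b}T_u\ge k(R-1)^2$. For a group, we have the identity
\[
D_\Gamma\bigl[k(R-1)^2+k(R'-1)^2\bigr]=D_\Gamma(2k+|y_\Gamma|^2)-\psi_\Gamma(y).
\]
Lemma~\ref{lem:split} holds for every vector in $Y$. Together with the definition of $\Dev$, it gives
\[
\sum_\Gamma D_\Gamma\sum_{u\in\Gamma}\ell(y_u)\le c\sum_\Gamma\bigl[D_\Gamma(2k+|y_\Gamma|^2)-\bar\psi_\Gamma(y)\bigr]\le c\sum_\Gamma D_\Gamma\sum_{u\in\Gamma}T_u+c\,\Dev .
\]

\emph{Unequal weights within groups.} Within a class, the differences between the largest and smallest $D_u$ of each group sum to at most the weight of the first grouped vertex. At least $L$ vertices precede that vertex, so its weight is at most $1/L$ times the weight of the class. Thus $\sum_\Gamma\sum_{u\in\Gamma}(D_u-D_\Gamma)\le2k/L$. Furthermore, $x_u^2\le k$ implies $T_u\ge y_u^2/2+1-2k$. As $\ell(y_u)\le\kappa(y_u^2+1)$ and $c\ge2\kappa$, we get $\ell(y_u)-cT_u\le2kc$.

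The three steps together show that
\begin{equation}\label{eq:compare}
\sum_uD_u\,\ell(y_u)\le c\Bigl(\sum_uD_uT_u+\Dev+\frac{4k^2}L\Bigr).
\end{equation}
Now use $x=z-\xi$, $\ip zy\ge\|y\|^2$ and $\ip\xi y=\ip{\Phi\xi}z$ to obtain
\[
\sum_uD_uT_u=s-2\ip xy+\|y\|^2\le s-\|y\|^2+2k\|\Phi\xi\| .
\]
We insert this bound and Eq.~\eqref{eq:compare} into Eq.~\eqref{eq:loss}. Since $c\ge56$, $M\succeq0$ and $\|y\|^2-\ip y{My}=Q(y)$, the result is
\[
s-Q(f)\le c\Bigl(s-Q(y)+2k\|\Phi\xi\|+\Dev+\frac{4k^2}L\Bigr).
\]
Lemmas~\ref{lem:measure}, \ref{lem:filter} and~\ref{lem:uniform} give
\[
\E Q(y)\ge2\En-1-\sqrt{k\tau}-3k^2\omega,\qquad 2k\,\E\|\Phi\xi\|\le k^2\omega,\qquad \E\,\Dev\le4k^{3/2}\omega .
\]
For $k\ge3$, the four error terms add up to less than $7k^2\omega$. Dividing by two, we conclude that
\[
U-\E\cut(f)\le c\Bigl(U-\En+\tfrac72k^2\omega+\frac{2k^2}L\Bigr),
\]
which implies Eq.~\eqref{eq:energy}. \qed

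\section{The approximation ratio for graphs of large degree}\label{sec:wide}

The constraint $t_u\ge t_0$ was needed for Eq.~\eqref{eq:M}, but it can raise $U$ above the usual semidefinite value. The next lemma shows that classical rounding still reaches $\alpha U$. In this section and the following ones, $\vv_u\cdot\vv_v$ is the Euclidean inner product.

\begin{lemma}\label{lem:classical}
A classical polynomial-time algorithm finds a cut of expected value at least $\alpha U$.
\end{lemma}

\begin{proof}
The program~\eqref{eq:sdp} is strictly feasible. By semidefinite duality, we can compute vectors $\vv_u$ with $|\vv_u|\le1$ and
\[
s=-\sum_{uv\in E}w_{uv}\,\vv_u\cdot\vv_v+t_0\sum_u\pi_u(1-|\vv_u|^2).
\]
Draw a standard Gaussian vector $g$, and set $f_u=|\vv_u|\sgn(g\cdot\vv_u)$. Consider an edge whose vectors form the angle $\vartheta$, and put $\lambda=|\vv_u||\vv_v|$. Per unit weight, its expected contribution to $\cut(f)$ is $\lambda\vartheta/\pi+(1-\lambda)/2$. Its contribution to $U$ is
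\[
\tfrac12\Bigl[1-\lambda\cos\vartheta+t_0\Bigl(1-\frac{|\vv_u|^2+|\vv_v|^2}2\Bigr)\Bigr]\le\lambda\,\frac{1-\cos\vartheta}2+(1+t_0)\,\frac{1-\lambda}2 .
\]
The claim follows from $\vartheta/\pi\ge\alpha(1-\cos\vartheta)/2$~\cite{gw} and $\alpha(1+t_0)=33\alpha/29<1$.
\end{proof}

Average the bounds of Theorem~\ref{thm:energy} and Lemma~\ref{lem:classical} with weights proportional to $\alpha$ and $c-1$. The terms in $U$ cancel, so the better of the two cuts satisfies
\begin{equation}\label{eq:combined}
\E\cut(m)\ge\gamma_k(\En-\varepsilon),\qquad \gamma_k=\frac{\alpha c}{c-1+\alpha}=\alpha+\frac{\alpha(1-\alpha)}{25k-15+\alpha}.
\end{equation}
This holds for states of any energy. If $L=2\cdot10^5k^3$ and $\tau\le L^{-4}$, then $\varepsilon\le3\cdot10^{-5}/k$. When $\En\ge\OPT\ge1/2$, the ratio is at least $\gamma_k(1-2\varepsilon)$. Since $\alpha(1-\alpha)>0.1066$, this exceeds $\alpha+1/(240k)$. For $k=3$ we have $\gamma_3>0.880319$ and $2\varepsilon\le2\cdot10^{-5}$, so the ratio exceeds $0.8803$. This proves the last sentence of Theorem~\ref{thm:main}.

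\section{The approximation ratio for graphs of small degree}

The remaining graphs do not require the state. The following lemma is a version, in terms of $\tau$, of the result for narrow graphs in Ref.~\cite{cohen}. We prove it for completeness, using outward rotation~\cite{zwick}, local improvement~\cite{fkl} and the arcsine expansion of Ref.~\cite{hk}. All implied constants in this section are absolute.

\begin{lemma}\label{lem:narrow}
Let $\tilde\tau=\tau/\log^{3/2}(4/\tau)$. A classical polynomial-time algorithm has expected ratio at least $\alpha+\Omega(\tilde\tau^2)$.
\end{lemma}

\begin{proof}
Maximize $S=\sum_{uv\in E}w_{uv}(1+r_{uv})/2$, where $r_{uv}=-\vv_u\cdot\vv_v$, over unit vectors that satisfy the triangle inequalities $r_{uv}+r_{uv'}+r_{vv'}\le1$. Then $S\ge\OPT$. Call an edge \emph{critical} if $1/2\le r_{uv}\le4/5$. Let $b$ be the total weight of the other edges. We take the better of two roundings.

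\emph{First rounding.} Replace $\vv_u$ by $\sqrt{1-\eta}\,\vv_u+\sqrt\eta\,\mathbf e_u$, with new orthonormal vectors $\mathbf e_u$, and cut with a random hyperplane. Per unit weight, an edge contributes
\[
e_\eta(r)=\frac{\arccos(-(1-\eta)r)}\pi-\alpha\,\frac{1+r}2
\]
to the excess over $\alpha S$. The function $e_0$ is nonnegative, and it vanishes only at $r=-1$ and $r=0.689\ldots$~\cite{gw}. On critical edges, $e_\eta\ge-O(\eta)$. For $r\le-1/2$, the number $a=1+(1-\eta)r$ lies between $\max(\eta,1+r)$ and $1$, and so
\[
e_\eta(r)\ge\frac{\sqrt{2a}}\pi-\frac{\alpha a}2\ge\frac{\sqrt\eta}{100}.
\]
On all other edges, $e_0$ is bounded away from zero. The same lower bound then holds once $\eta$ is below an absolute constant. The total excess is at least $b\sqrt\eta/100-O(\eta)$. This is $\Omega(b^2)$ when $\sqrt\eta$ is a small multiple of $b$.

\emph{Second rounding.} Draw a standard Gaussian vector $g$, and put $g_u=g\cdot\vv_u$, $m_u=\sgn g_u$ and $h_u=\sum_vp_{uv}m_v$. For a parameter $0<\zeta<1$, let $f_u=-h_u$ if $|g_u|\le\zeta$, and $f_u=m_u$ otherwise. Then
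\begin{equation}\label{eq:local}
Q(f)-Q(m)=2\sum_u\pi_u\mathbf 1[|g_u|\le\zeta]\,(h_u^2+m_uh_u)+Q(f-m).
\end{equation}
Both ends of an edge satisfy $|g_u|,|g_v|\le\zeta$ with probability $O(\zeta^2)$ if the edge is critical, and $O(\zeta)$ in general. Hence $\E Q(f-m)\ge-O(\zeta^2+\zeta b)$.

Fix $u$, let $N_u$ be its set of neighbors along critical edges, and put $b_u=\sum_{v\notin N_u}p_{uv}$. Note that $\sum_u\pi_ub_u=b$. For $v\in N_u$, write $g_v=-r_{uv}g_u+(1-r_{uv}^2)^{1/2}g'_v$. The standard Gaussians $g'_v$ are jointly independent of $g_u$. Let $h'_u=\sum_{v\in N_u}p_{uv}\sgn g'_v$, which has mean zero. Given any value $|g_u|\le\zeta$, the signs of $g_v$ and $g'_v$ differ with probability $O(\zeta)$. Therefore
\begin{equation}\label{eq:conditional}
\E[h_u^2+m_uh_u\mid g_u]\ge\E h_u'^2-O(\zeta+b_u).
\end{equation}
Let $\Sigma$ be the correlation matrix of the $g'_v$. With $r=r_{uv}$ and $r'=r_{uv'}$, the triangle inequality gives
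\[
\Sigma_{vv'}=\frac{\vv_v\cdot\vv_{v'}-rr'}{\sqrt{(1-r^2)(1-r'^2)}}\ge-\sqrt{\frac{(1-r)(1-r')}{(1+r)(1+r')}}\ge-\frac13 .
\]
We have $\E h_u'^2=\frac2\pi\sum_{v,v'\in N_u}p_{uv}p_{uv'}\arcsin\Sigma_{vv'}$. The function $\frac2\pi\arcsin$ has positive Taylor coefficients $a_j=\Theta(j^{-3/2})$ at odd $j$, and no others. Every entrywise power of $\Sigma$ is positive semidefinite, so we may keep a single term. Choosing the least odd $j$ with $3^{-j}\le\tau/2$, we obtain
\[
\sum_u\pi_u\E h_u'^2\ge a_j\sum_u\pi_u\Bigl(\sum_{v\in N_u}p_{uv}^2-3^{-j}\Bigr)\ge a_j\Bigl(\frac\tau2-b\Bigr).
\]
Eqs.~\eqref{eq:local} and~\eqref{eq:conditional} now give
\[
\E\cut(f)\ge\alpha S+\Omega(\zeta\tilde\tau)-O(\zeta^2+\zeta b).
\]
Take $\zeta$ to be a small multiple of $\tilde\tau$. If $b$ is at most a small multiple of $\tilde\tau$, the excess over $\alpha S$ is $\Omega(\tilde\tau^2)$. Otherwise the first rounding has this excess. Since $\OPT\le1$, the lemma follows.
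\end{proof}

If $\tau>L^{-4}=\Theta(k^{-12})$, Lemma~\ref{lem:narrow} gives a margin $\Omega(k^{-24}/\log^3k)$. Together with Section~\ref{sec:wide}, this completes the proof of Theorem~\ref{thm:main}.

\section{Limits of rounding}

Here we prove Proposition~\ref{prop:limit}. Its hypothesis can hold only if $\alpha+8/k\le1$. We may thus assume that $\nu=24/k$ is less than $1/2$.

Let $G_0$ be any graph, with optimum $\OPT_0$. Form the disjoint union of $G_0$, with total weight $1-\nu$, and a triangle, with total weight $\nu$. Replace each vertex by $d\ge1/\tau_0$ twins, and each edge by a complete bipartite graph of the same total weight. Let $G$ consist of $N$ disjoint copies of the result, each of weight $1/N$, where $N\ge k(L+2k)$ is a multiple of $2k$. Label the $N$ copies of each vertex consecutively. Then $G$ has $\tau\le\tau_0$ and $\OPT=(1-\nu)\OPT_0+2\nu/3$.

A triangle has semidefinite value $3/4$ and optimum $2/3$. We can therefore compute unit vectors $\vv_u$ with
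\begin{equation}\label{eq:surplus}
\sum_{uv\in E}w_{uv}\,\frac{1-\vv_u\cdot\vv_v}2\ge\OPT+\frac\nu{12}=\OPT+\frac2k .
\end{equation}
The copies of a vertex have equal weights $D_u$, and the number of singles is a multiple of $2k$. So every group consists of copies of one vertex. In particular, $E_{\rm in}$ is empty and the vertices of a block lie in different copies. There are fewer than $L+2k$ singles, so the edges that touch them have total weight at most $1/k$.

We now prepare a state of energy at least $\OPT$. Draw an independent standard Gaussian vector for each copy, and let $g_u$ be its inner product with $\vv_u$. On each block $b$, the vector $g_b$ is a standard Gaussian in $\R^k$. Prepare the state of the block in which the observables $X_u$ have expectations $x_b=\sqrt k\,g_b/|g_b|$. Leave the singles maximally mixed.

By symmetry, $\E x_u^2=1$ and $\beta:=\E x_ug_u=\E|g_b|/\sqrt k$. The standard bound $\E|g_b|\ge k/\sqrt{k+1}$ gives $1-\beta^2\le1/(k+1)$. The remainder $e_u=x_u-\beta g_u$ has mean zero and variance $1-\beta^2$, and it is uncorrelated with $g_u$. For an edge $uv$, the Gaussian $g_v-(\vv_u\cdot\vv_v)g_u$ is independent of all the Gaussians in the block of $u$. Thus $e_u$ is also uncorrelated with $g_v$. For an edge between blocks it follows that
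\[
\E x_ux_v=\beta^2\,\vv_u\cdot\vv_v+\E e_ue_v\le\vv_u\cdot\vv_v+\frac2{k+1}.
\]
Compared with the left side of Eq.~\eqref{eq:surplus}, edges between blocks lose at most $1/(k+1)$ in total, and edges at singles lose at most $1/(2k)$. The state, averaged over the Gaussians, therefore has energy at least $\OPT$ for every choice of blocks. Copies of it can be prepared efficiently.

Apply the assumed algorithm to these copies. From its output, select a random copy and a random twin of each vertex of $G_0$. This gives a cut of $G_0$ whose expected value $\chi$ satisfies
\[
(1-\nu)\chi+\frac{2\nu}3\ge\Bigl(\alpha+\frac8k\Bigr)\Bigl((1-\nu)\OPT_0+\frac{2\nu}3\Bigr).
\]
Using $1-\nu\ge1/2$ and $\OPT_0\ge1/2$, we find
\[
\frac{\chi}{\OPT_0}\ge\alpha+\frac8k-\frac{64(1-\alpha)}k\ge\alpha+\frac1{5k}.
\]
This proves the proposition. \qed

\begin{remark}
Some control over the assignment of vertices is necessary in Theorem~\ref{thm:main}. In the Hamiltonian of Ref.~\cite{fuller}, suppose that every qubit carries one vertex of $G$, on the $Z$ axis, and two dummy variables. The basis state of any cut of value at least $2/3$ then has energy at least $1\ge\OPT$. The Goemans--Williamson algorithm finds such a cut whenever $\OPT\ge0.76$. This range includes the hard instances of Ref.~\cite{kkmo}, for which $\OPT\approx0.845$. With that assignment, the energy hypothesis gives no help on them.
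\end{remark}

\end{document}
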